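\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\mcF}{\mathcal{F}}

\title[Two-dimensional pseudo-TQFTs and a degree count]{Two-dimensional pseudo-TQFTs, Newton's identities, and a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K16, 18M05; Secondary: 15A15}
\keywords{Pseudocharacter, pseudo-TQFT, universal construction, Frobenius algebra.}

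\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Im, Khovanov and Ostrik that classifies two-dimensional pseudo-TQFTs over an algebraically closed field of characteristic $0$. Closures of antisymmetrizers supply a numerator and a denominator for the generating function, and the classification is read off from their degrees. No lifting theorem for pseudocharacters and no invariant theory is used. The embedding into a TQFT is constructed explicitly, on the state space of any number of circles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper reproves, by elementary means, the classification of pseudocharacters of the category $\Cob_2$ of oriented two-dimensional cobordisms, due to Im, Khovanov and Ostrik~\cite[Theorem 5.10]{IKO}. The ground field $\kk$ is algebraically closed of characteristic $0$.

An \emph{evaluation} $\alpha$ assigns elements of $\kk$ to closed oriented surfaces, multiplicatively under disjoint union. It is recorded by its generating function $Z_\alpha(T)=\sum_{g\ge0}\alpha_gT^g$, where $\alpha_g$ is the value of the connected surface of genus $g$. The universal construction~\cite{BHMV,Kh} turns $\alpha$ into a topological theory, with a state space $A_\alpha(n)$ for $n$ circles. One calls $\alpha$ a \emph{pseudo-TQFT}, or a \emph{pseudocharacter}, if for each object of $\Cob_2$ all closures of a large enough antisymmetrizer evaluate to $0$.

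Let us call a power series \emph{admissible} if it has the form
\begin{equation}\label{eq_adm}
\mu+mT+\sum_{i=1}^N\frac{\lambda_i^{-1}}{1-\lambda_iT},\qquad \mu\in\kk,\quad N\ge 0,\quad \lambda_i\in\kk^\ast,
\end{equation}
where either $m\in\{2,3,\dots\}$ or $m=\mu=0$. The $\lambda_i$ may repeat, and collecting equal terms gives the two families of functions in~\cite[Proposition 5.2]{IKO}. The classification, stated as Theorem~\ref{thm_main} below, says that a pseudo-TQFT has an admissible generating function and embeds into a TQFT.

\vspace{0.07in}

The proof has two independent parts:
\begin{itemize}
\item Section~\ref{sec_tqft} embeds any topological theory with an admissible generating function into an explicit TQFT.
\item Section~\ref{sec_pseudo} shows that the generating function of a pseudo-TQFT is admissible.
\end{itemize}

Section~\ref{subsec_algebra} writes down a Frobenius algebra with generating function \eqref{eq_adm}. This realizes $\alpha$ on closed surfaces, which is the form of the embedding statement that the argument in~\cite{IKO} establishes. A reader who needs only this can go directly to Section~\ref{sec_pseudo}. In Section~\ref{subsec_states} we obtain an embedding in the stronger sense of~\cite[Section 5.2]{IKO}, an injective natural transformation on all state spaces. Here the choice of the algebra matters, see Remark~\ref{rm_choice}.

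Sections~\ref{subsec_closures} and~\ref{subsec_fraction} expand an antisymmetrizer along its last strand and arrive at a formula $Z_\alpha=P/Q$ with $\deg P<\alpha_1$ and $\deg Q\le\alpha_1$. In Section~\ref{subsec_count} the roots of $Q$ give the expression \eqref{eq_adm} with some integer $m\ge0$, and the bound on $\deg P$ becomes
\[
\deg(\mu+mT)<m.
\]
This one inequality excludes $m=1$ and forces $\mu=0$ when $m=0$.

\vspace{0.07in}

The proof in~\cite{IKO} starts from the theorem of Taylor, Rouquier and Nyssen~\cite{Ta,Ro,Ny} that a pseudocharacter is the trace of a representation, and extends it to Brauer categories with boundary. This turns the handle into a matrix. The cases $m=0$ and $m=1$ are then treated separately, the latter by means of the Jordan form and either a confluent Vandermonde determinant or, more briefly, linear independence of exponential sequences. We test the antisymmetrizers on the same kind of cobordisms as~\cite[Section 5.3]{IKO}, but work with the resulting numbers directly and never represent the handle by a matrix in order to constrain $Z_\alpha$.

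A second route goes through Schrijver's characterization of traces of tensor networks~\cite[Theorems 1 and 2]{Sch}; see also Meir~\cite{Me1,Me2}. Applied to diagrams made of the structure maps of a Frobenius algebra, it shows that an embedding exists, and admissibility then follows from the description of generating functions of Frobenius algebras in~\cite[Proposition 5.2]{IKO}. That route rests on both fundamental theorems of invariant theory, the Nullstellensatz and the theory of closed orbits. The only result about TQFTs or pseudocharacters that we use without proof is that a commutative Frobenius algebra defines a TQFT.

Several ingredients below are known, and are proved again for completeness. Lemma~\ref{lem_rec} is the recursion that goes back to Frobenius, and its use to identify the degree with the dimension is standard, see~\cite[Proposition 3]{Do} and~\cite[Section 3]{Sch}. Proposition~\ref{prop_fraction} is a form of Newton's identities and of the Cayley--Hamilton trace identity, compare~\cite[Theorem 2]{Do} and~\cite[Remark 4.7]{IKO}. Khudaverdian and Voronov~\cite{KV} study pseudocharacters of commutative algebras through a series like our $Q$. The algebra $B_0$ is taken from~\cite[Example 2.1]{KOK}, and deducing nondegeneracy from positivity is familiar from real vertex models, see~\cite{Re,DR}. What this paper adds is the degree count of Section~\ref{subsec_count} and the spanning set of Lemma~\ref{lem_span}.

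\section{Admissible functions and their TQFTs}\label{sec_tqft}

\subsection{A Frobenius algebra for an admissible function}\label{subsec_algebra}

Let $(B,\varepsilon)$ be a commutative Frobenius algebra, so that $B$ is finite-dimensional and the form $(b,b')=\varepsilon(bb')$ is nondegenerate. We allow $B=0$. The \emph{handle element} is $h=\sum_i a_ia_i^\vee$, where $\{a_i\}$ and $\{a_i^\vee\}$ are dual bases. By~\cite{Ab,Ko}, there is a symmetric monoidal functor $\mcF$ from $\Cob_2$ to vector spaces which takes the circle to $B$, and takes the connected genus $g$ cobordism from $r\ge0$ circles to the empty manifold to the map
\begin{equation}\label{eq_conn}
b_1\otimes\dots\otimes b_r\longmapsto \varepsilon(h^g\,b_1\cdots b_r).
\end{equation}
In particular, its generating function is $\sum_g\varepsilon(h^g)T^g$.

Fix an admissible function \eqref{eq_adm}. If $m\ge2$, let $B_0$ be the commutative algebra with basis $1_0,v_1,\dots,v_{m-2},w$, unit $1_0$, and
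\[
v_jv_k=\delta_{jk}w,\qquad v_jw=w^2=0.
\]
It is associative, since all triple products of the elements $v_j,w$ vanish. If $m=0$, let $B_0=0$ and omit all terms that refer to $B_0$ from now on. Put $B=B_0\times\kk^N$, denote the units of the last $N$ factors by $1_1,\dots,1_N$, and set
\[
\varepsilon(1_0)=\mu,\qquad \varepsilon(v_j)=0,\qquad \varepsilon(w)=1,\qquad \varepsilon(1_i)=\lambda_i^{-1}\quad(1\le i\le N).
\]
The basis $1_0,\,v_j,\,w,\,1_i$ has the dual basis $w,\,v_j,\,1_0-\mu w,\,\lambda_i1_i$. Hence $(B,\varepsilon)$ is Frobenius, and
\begin{equation}\label{eq_handle}
h=mw+\sum_{i=1}^N\lambda_i1_i.
\end{equation}
Thus $\varepsilon(1)=\mu+\sum_i\lambda_i^{-1}$, $\varepsilon(h)=m+N$, and $\varepsilon(h^g)=\sum_i\lambda_i^{g-1}$ for $g\ge2$. We have shown the following.

\begin{prop}\label{prop_realize}
The TQFT of $(B,\varepsilon)$ has generating function \eqref{eq_adm}.
\end{prop}

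\subsection{State spaces}\label{subsec_states}

Keep this algebra $B$, and let $\alpha$ be the evaluation with generating function \eqref{eq_adm}. Let $C_n$ be the vector space with a basis of cobordisms from the empty manifold to $n$ circles. Joining the boundaries of two such cobordisms by $n$ tubes and applying $\alpha$ gives a bilinear form $(\ ,\ )_\alpha$ on $C_n$. By definition, $A_\alpha(n)$ is the quotient of $C_n$ by the kernel of this form, and cobordisms act on these quotients by composition.

The functor $\mcF$ gives a linear map $C_n\to B^{\otimes n}$. Denote its image by $W_n$. A tube induces the form $(\ ,\ )$ on $B$, so Proposition~\ref{prop_realize} implies that
\begin{equation}\label{eq_isometry}
(S,S')_\alpha=(\mcF(S),\mcF(S')),\qquad S,S'\in C_n,
\end{equation}
with the product form on $B^{\otimes n}$ on the right. We need this form to stay nondegenerate on $W_n$.

\begin{lemma}\label{lem_span}
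In a suitable orthonormal basis of $B^{\otimes n}$, the subspace $W_n$ is spanned by vectors with all coordinates equal to $0$ or $1$.
\end{lemma}

\begin{proof}
Use $(\ ,\ )$ to view elements of $B^{\otimes n}$ as multilinear forms in $b_1,\dots,b_n\in B$. A \emph{product} of forms will always mean a product in disjoint sets of variables. By \eqref{eq_conn}, the spaces $W_n$ are spanned by products of the forms $\varepsilon(a\,b_1\cdots b_r)$ with $a\in\kk[h]$ and $r\ge1$. In particular, they are closed under products. By \eqref{eq_handle} and the Chinese remainder theorem, $\kk[h]$ is the span of $1_0$, $w=h1_0/m$ and the idempotents $c_\lambda=\sum_{i:\lambda_i=\lambda}1_i$.

Fix a square root of each $\lambda\in\{\lambda_1,\dots,\lambda_N\}$, introduce coordinates on $B$ by
\[
b=s(b)1_0+\sum_j\xi_j(b)v_j+t(b)w+\sum_{i=1}^N\eta_i(b)\sqrt{\lambda_i}\,1_i,
\]
and consider the forms $\beta=\sum_j\xi_j^{\otimes2}$ and $\gamma_{\lambda,r}=\sum_{i:\lambda_i=\lambda}\eta_i^{\otimes r}$. Multiplying out gives
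\begin{align*}
\varepsilon(c_\lambda\, b_1\cdots b_r)&=(\sqrt\lambda)^{r-2}\,\gamma_{\lambda,r}(b_1,\dots,b_r),\\
\varepsilon(w\, b_1\cdots b_r)&=\prod_k s(b_k),\\
\varepsilon(1_0\, b_1\cdots b_r)&=\mu\prod_k s(b_k)+\sum_i t(b_i)\prod_{k\ne i}s(b_k)+\sum_{i<j}\beta(b_i,b_j)\prod_{k\ne i,j}s(b_k).
\end{align*}
So each element of $W_n$ is a linear combination of products of $s,t,\beta,\gamma_{\lambda,r}$. Conversely, the first two lines show that $\gamma_{\lambda,r}\in W_r$ and $s\in W_1$, and the third line with $r=1,2$ then gives $t\in W_1$ and $\beta\in W_2$. Therefore $W_n$ is exactly the span of the $n$-linear products of these forms.

In our coordinates, the form $(\ ,\ )$ on $B$ is
\[
(\mu\, s\otimes s+s\otimes t+t\otimes s)+\sum_j\xi_j^{\otimes2}+\sum_i\eta_i^{\otimes2}.
\]
The term in parentheses is a nondegenerate symmetric form in two variables, so it equals $\tilde s^{\otimes2}+\tilde t^{\otimes2}$ for some basis $\tilde s,\tilde t$ of $\kk s\oplus\kk t$. Then $\tilde s,\tilde t,\xi_j,\eta_i$ are orthonormal, and their $n$-fold tensor products are an orthonormal basis of $B^{\otimes n}$. Replacing $s,t$ by $\tilde s,\tilde t$ does not change the span of the products, and each product of $\tilde s,\tilde t,\beta,\gamma_{\lambda,r}$ is a sum of distinct basis vectors.
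\end{proof}

Choose a basis of $W_n$ among the vectors of the lemma. Its Gram matrix is $M^{\mathsf t}M$, for an integer matrix $M$ with linearly independent columns. The determinant of $M^{\mathsf t}M$ is a positive integer, and so it is nonzero in $\kk$. Thus the form on $W_n$ is nondegenerate, and by \eqref{eq_isometry} the kernel of $(\ ,\ )_\alpha$ equals the kernel of $\mcF:C_n\to W_n$. Since $\mcF$ respects composition and disjoint union, we arrive at the next statement.

\begin{prop}\label{prop_embed}
The maps
\[
\phi_n:A_\alpha(n)\longrightarrow B^{\otimes n},\qquad [S]\longmapsto\mcF(S),\qquad n\ge0,
\]
are well defined and injective. They commute with the maps induced by all cobordisms and are compatible with disjoint unions, and $\phi_0=\id_\kk$.
\end{prop}

\begin{remark}\label{rm_choice}
Equality of generating functions alone only makes $A_\alpha(n)$ a subquotient of $B^{\otimes n}$. In~\cite[Section 5.1]{IKO} the function $\mu+mT$ is realized by $B'=\kk[z]/(z^m)$, with $\varepsilon(1)=\mu$, $\varepsilon(z^{m-1})=1$ and $\varepsilon$ zero on the other powers of $z$. For $m\ge4$ the topological theory does not embed into this TQFT. Indeed, put $w=h/m$ in both $B_0$ and $B'$, so that $w=z^{m-1}$ in $B'$. The map
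\[
\pi(b)=b-\varepsilon(wb)(1-\mu w)-\varepsilon(b)w
\]
projects onto the span of the $v_j$, respectively of $z,\dots,z^{m-2}$. The trilinear form $\varepsilon(\pi(b_1)\pi(b_2)\pi(b_3))$ comes from the same element $R\in C_3$ for both algebras. It vanishes on $B_0$, so $[R]=0$ in $A_\alpha(3)$. On $B'$ it takes the value $1$ at $(z,z,z^{m-3})$, while a natural transformation with $\phi_0=\id_\kk$ would have to send $[R]$ to this form.
\end{remark}

\section{Generating functions of pseudo-TQFTs}\label{sec_pseudo}

\subsection{Closures of antisymmetrizers}\label{subsec_closures}

Let $\alpha$ be a pseudo-TQFT. Write $X$ for the circle and allow $\kk$-linear combinations of cobordisms. For $f\in\End(X^{\otimes n})$, let $\tr(f)$ be the result of gluing each outgoing circle of $f$ to the corresponding incoming one and applying $\alpha$. Then $\tr(ff')=\tr(f'f)$ and $\tr(f\otimes f')=\tr(f)\tr(f')$. Let
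\[
e_n=\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma\in\End(X^{\otimes n})
\]
be the antisymmetrizer, with $\tr(e_0)=1$. By the definition of a pseudo-TQFT~\cite[Definition 4.4]{IKO}, there is an integer $d\ge0$, the \emph{degree} of the circle, such that
\begin{equation}\label{eq_def}
\tr(fe_{d+1})=0\ \text{ for all } f,\qquad\quad \tr(f_0e_d)\ne0\ \text{ for some } f_0.
\end{equation}
Decomposing $S_{n+1}$ into cosets of $S_n$ gives
\begin{equation}\label{eq_cosets}
e_{n+1}=(e_n\otimes\id_X)\Bigl(1-\sum_{i=1}^n(i,n+1)\Bigr).
\end{equation}
So a closure of $e_{n+1}$ is a linear combination of closures of $e_n$, and by induction
\begin{equation}\label{eq_vanish}
\tr(fe_n)=0\quad\text{for all } n>d \text{ and all } f.
\end{equation}

\begin{lemma}\label{lem_rec}
Let $f\in\End(X^{\otimes n})$ and $y\in\End(X)$, and let $y_i\in\End(X^{\otimes n})$ be $y$ on the $i$-th circle and the identity on the others. Then
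\[
\tr\bigl((f\otimes y)e_{n+1}\bigr)=\tr(y)\,\tr(fe_n)-\sum_{i=1}^n\tr(y_ife_n).
\]
\end{lemma}

\begin{proof}
Substitute \eqref{eq_cosets}. The term $1$ contributes $\tr(fe_n\otimes y)=\tr(y)\tr(fe_n)$. Closing up the last circle of $(\id_X^{\otimes n}\otimes y)\circ(i,n+1)$ produces $y_i$, so the transposition $(i,n+1)$ contributes $-\tr(fe_ny_i)=-\tr(y_ife_n)$.
\end{proof}

The closure of $\id_X$ is the torus. With $n=d$, $f=f_0$ and $y=\id_X$, the lemma reads $0=(\alpha_1-d)\tr(f_0e_d)$. By \eqref{eq_def},
\begin{equation}\label{eq_torus}
\alpha_1=d.
\end{equation}

\subsection{A numerator and a denominator}\label{subsec_fraction}

Let $x\in\End(X)$ be the tube with one handle. For $y\in\End(X)$ and $n\ge0$ put
\[
q_n=\frac{(-1)^n}{n!}\,\tr(x^{\otimes n}e_n),\qquad
p_n(y)=\frac{(-1)^n}{n!}\,\tr\bigl((x^{\otimes n}\otimes y)e_{n+1}\bigr),
\]
and form $Q(T)=\sum_nq_nT^n$ and $P_y(T)=\sum_np_n(y)T^n$. By \eqref{eq_vanish} these are polynomials. With the convention $\deg0=-\infty$, they satisfy
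\begin{equation}\label{eq_degrees}
Q(0)=1,\qquad \deg Q\le d,\qquad \deg P_y<d.
\end{equation}
In an actual TQFT, $Q(T)=\det(1-Tx)$ and the next identity is Cramer's rule for $(1-Tx)^{-1}$.

\begin{prop}\label{prop_fraction}
For any $y\in\End(X)$ we have $\displaystyle P_y(T)=Q(T)\sum_{j\ge0}\tr(yx^j)\,T^j$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem_rec} to $f=x^{\otimes n}$, $n\ge1$. Each $y_ix^{\otimes n}$ is conjugate to $x^{\otimes(n-1)}\otimes yx$ by a permutation, and permutations commute with $e_n$. Hence the $n$ terms of the sum are equal, and
\[
p_n(y)=q_n\tr(y)+p_{n-1}(yx).
\]
Since $p_0(y)=\tr(y)$, induction gives $p_n(y)=\sum_{j=0}^nq_{n-j}\tr(yx^j)$.
\end{proof}

We use two values of $y$. First take $y=x$. The closure of $x^{j+1}$ is the connected surface of genus $j+2$, and $p_n(x)=-(n+1)q_{n+1}$, that is, $P_x=-Q'$. Next take $y=u$, the cobordism from $X$ to $X$ that consists of two disks. The closure of $ux^j$ is the connected surface of genus $j$. The proposition becomes
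\begin{equation}\label{eq_two}
\sum_{j\ge0}\alpha_{j+2}T^j=-\frac{Q'(T)}{Q(T)},\qquad\qquad Z_\alpha(T)=\frac{P_u(T)}{Q(T)}.
\end{equation}

\subsection{The degree count}\label{subsec_count}

Factor $Q(T)=\prod_{i=1}^N(1-\lambda_iT)$, with $\lambda_i\in\kk^\ast$ and $N=\deg Q\le d$. Then $-Q'/Q=\sum_i\lambda_i/(1-\lambda_iT)$, and the first equation in \eqref{eq_two} says that $\alpha_g=\sum_i\lambda_i^{g-1}$ for all $g\ge2$. Consequently,
\begin{equation}\label{eq_shape}
Z_\alpha(T)=\mu+mT+\sum_{i=1}^N\frac{\lambda_i^{-1}}{1-\lambda_iT},
\end{equation}
where $\mu=\alpha_0-\sum_i\lambda_i^{-1}$ and $m=\alpha_1-N$. By \eqref{eq_torus}, $m=d-N$ is a nonnegative integer.

Multiply \eqref{eq_shape} by $Q$ and use the second equation in \eqref{eq_two}:
\[
(\mu+mT)\,Q(T)=P_u(T)-\sum_{i=1}^N\lambda_i^{-1}\prod_{j\ne i}(1-\lambda_jT).
\]
By \eqref{eq_degrees}, the right hand side has degree less than $d=N+m$. Since $\deg Q=N$,
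\[
\deg(\mu+mT)<m.
\]
This fails for $m=1$, and for $m=0$ it says that $\mu=0$. Thus $Z_\alpha$ is admissible, and Propositions~\ref{prop_realize} and~\ref{prop_embed} apply to $\alpha$.

In the other direction, the evaluation of any TQFT is a pseudo-TQFT, because high exterior powers of a finite-dimensional vector space vanish. By Proposition~\ref{prop_realize}, every admissible function therefore occurs. This completes the proof of the classification.

\begin{theorem}[{Im--Khovanov--Ostrik~\cite[Theorem 5.10]{IKO}}]\label{thm_main}
Let $\kk$ be an algebraically closed field of characteristic $0$. A $\kk$-valued evaluation $\alpha$ for $\Cob_2$ is a pseudo-TQFT if and only if
\[
Z_\alpha(T)=\mu+mT+\sum_{i=1}^N\frac{\lambda_i^{-1}}{1-\lambda_iT},\qquad \mu\in\kk,\quad N\ge0,\quad\lambda_i\in\kk^\ast,
\]
with $m\in\{2,3,\dots\}$ or $m=\mu=0$. In this case the circle has degree $m+N$, and there is a commutative Frobenius algebra $(B,\varepsilon)$ of dimension $m+N$ whose TQFT agrees with $\alpha$ on closed surfaces. The topological theory of $\alpha$ embeds into this TQFT by an injective natural transformation $A_\alpha(n)\to B^{\otimes n}$, $n\ge0$.
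\end{theorem}

The argument uses few of the closures in \eqref{eq_def}. Proposition~\ref{prop_fraction} holds for any evaluation, as an identity of power series. Hence an evaluation whose value on the torus is an integer $d\ge0$ is a pseudo-TQFT as soon as $p_n(x)=p_n(u)=0$ for all $n\ge d$.

\begin{thebibliography}{BHMV}

\bibitem[Ab]{Ab} L.~Abrams, \emph{Two-dimensional topological quantum field theories and Frobenius algebras}, J. Knot Theory Ramifications \textbf{5} (1996), 569--587.

\bibitem[BHMV]{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

\bibitem[Do]{Do} V.~Dotsenko, \emph{Pseudo-characters (an extended discussion of \S7 in Mazur's paper)}, notes, 2011.

\bibitem[DR]{DR} J.~Draisma and G.~Regts, \emph{Tensor invariants for certain subgroups of the orthogonal group}, arXiv:1202.3940.

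\bibitem[IKO]{IKO} M.~S.~Im, M.~Khovanov, and V.~Ostrik, \emph{Universal construction in monoidal and non-monoidal settings, the Brauer envelope, and pseudocharacters}, arXiv:2303.02696.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{Universal construction of topological theories in two dimensions}, arXiv:2007.03361.

\bibitem[KOK]{KOK} M.~Khovanov, V.~Ostrik, and Y.~Kononov, \emph{Two-dimensional topological theories, rational functions and their tensor envelopes}, arXiv:2011.14758.

\bibitem[KV]{KV} H.~Khudaverdian and Th.~Voronov, \emph{On the Buchstaber--Rees theory of ``Frobenius $n$-homomorphisms'' and its generalization}, arXiv:2002.02395.

\bibitem[Ko]{Ko} J.~Kock, \emph{Frobenius algebras and 2D topological quantum field theories}, London Math. Soc. Student Texts, vol.~59, Cambridge University Press, 2004.

\bibitem[Me1]{Me1} E.~Meir, \emph{Universal rings of invariants}, arXiv:2007.03845.

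\bibitem[Me2]{Me2} E.~Meir, \emph{Interpolations of monoidal categories and algebraic structures by invariant theory}, arXiv:2105.04622.

\bibitem[Ny]{Ny} L.~Nyssen, \emph{Pseudo-repr\'esentations}, Math. Ann. \textbf{306} (1996), 257--283.

\bibitem[Re]{Re} G.~Regts, \emph{The rank of edge connection matrices and the dimension of algebras of invariant tensors}, arXiv:1106.6197.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Caract\'erisation des caract\`eres et pseudo-caract\`eres}, J. Algebra \textbf{180} (1996), 571--586.

\bibitem[Sch]{Sch} A.~Schrijver, \emph{On traces of tensor representations of diagrams}, arXiv:1501.04945.

\bibitem[Ta]{Ta} R.~Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. \textbf{63} (1991), 281--318.

\end{thebibliography}

\end{document}
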